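\documentclass{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{niltheorem}{Nilpotency Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\title{Spectra and idempotents of principal train algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

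\begin{document}

\begin{abstract}
Etherington's principal train algebras are the commutative algebras with a weight homomorphism $\omega$ in which the principal powers of every element obey one relation
\[
x^m+a_1\omega(x)x^{m-1}+\cdots+a_{m-1}\omega(x)^{m-1}x=0
\]
with fixed parameters $a_i$. Lyubich used a definition that appears stronger: the characteristic polynomial of multiplication by $x$ must depend only on $\omega(x)$. We prove that the two definitions are equivalent for finite-dimensional algebras in every characteristic other than $2$, and we classify the characteristic polynomials that can accompany a given relation. We also prove that the relation forces the existence of a nonzero idempotent over the ground field exactly when $1/2$ is not one of its roots. In that case, every element of weight one has a canonical idempotent part, which depends on it polynomially. A further result is that a finite-dimensional commutative algebra satisfying $x^m=0$ has nilpotent multiplication operators. The proofs combine the geometry of the locus where a matrix of linear polynomials drops rank, fixed points of polynomial involutions, and a one-parameter change of the multiplication.
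\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Train algebras go back to Etherington's work of 1939 on the algebra of Mendelian inheritance \cite{Eth}. They are defined by a single relation, depending on parameters, among the \emph{principal powers} $x^1=x$, $x^{k+1}=x\,x^k$ of an element. The relation resembles the Cayley--Hamilton equation for the operator $L_x\colon y\mapsto xy$, except that it is imposed only on the vector $x$ itself. This paper determines how much it says about the whole operator.

Throughout, $\F$ is a field of characteristic different from $2$. Algebras are commutative and finite-dimensional, but not necessarily associative. Identities are required to persist over the algebraic closure $\Fbar$; this is automatic if $\F$ is infinite.

\begin{definition}
A \emph{baric algebra} is an algebra $A$ with a nonzero homomorphism $\omega\colon A\to\F$, called the \emph{weight}. It is a \emph{principal train algebra} if, for some $m\ge2$ and $a_1,\dots,a_{m-1}\in\F$, it satisfies the identity
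\begin{equation}\label{train}\tag{T}
x^m+a_1\omega(x)x^{m-1}+\cdots+a_{m-1}\omega(x)^{m-1}x=0.
\end{equation}
The least such $m$ is the \emph{rank} of $A$. For that $m$, the polynomial $X^m+a_1X^{m-1}+\cdots+a_{m-1}X$ is the \emph{train polynomial} of $A$. Applying $\omega$ to \eqref{train} shows that it has the form $X(X-1)Q(X)$. The roots of $Q$ in $\Fbar$ are the \emph{principal train roots}.
\end{definition}

\begin{example}\label{ex:intro}
The following are principal train algebras:
\begin{itemize}
\item the gametic algebra of simple Mendelian inheritance, where $x^2=\omega(x)x$;
\item the corresponding zygotic algebra, where $x^3=\omega(x)x^2$;
\item the algebra $\F e\oplus N$ with $e^2=e$ and $ev=\mu v$ for $v\in N$, where $\mu\in\F$ and $N$ is any algebra satisfying an identity $v^k=0$. Here $Q$ is a power of $X-\mu$.
\end{itemize}
\end{example}

\begin{notation}
For a baric algebra $A$, we use the following symbols:
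\begin{itemize}
\item $N=\ker\omega$, $n=\dim N$, and $H=\omega^{-1}(1)$, an affine space modelled on $N$;
\item $M_x$ for the restriction of $L_x$ to $N$, and $d(x)=x^2-x\in N$ for $x\in H$;
\item $\overline A$, $\overline N$, $\overline H$ for the corresponding objects over $\Fbar$.
\end{itemize}
\end{notation}

Most of what is known about these algebras concerns the \emph{genetic} algebras of Schafer \cite{Sch} and Gonshor \cite{Gon60,Gon71}. In a genetic algebra, all multiplication operators are triangular in a common basis of $\overline A$, and those of $N$ are strictly triangular. Principal train algebras of rank at most $3$ are genetic, but Abraham \cite{Abr} showed that this fails in higher rank. Lyubich \cite[\S3.5]{Lyu} worked with an intermediate class.

\begin{definition}
A baric algebra is a \emph{train algebra in the sense of Lyubich} if the characteristic polynomial of $L_x$, for $x\in\overline A$, depends only on $\omega(x)$.
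\end{definition}

By the Cayley--Hamilton theorem, such an algebra satisfies a relation \eqref{train}. Hence
\[
\text{genetic}\ \Longrightarrow\ \text{train in the sense of Lyubich}\ \Longrightarrow\ \text{principal train}.
\]
Piontkovski and Zitan \cite{PZ} recently proved that the three classes coincide in dimension at most $4$, and that the first two differ in dimension $5$. Whether the second implication can be reversed in general is left undecided there \cite[Remark 2.7]{PZ}.

A second basic question is the existence of a nonzero idempotent. In genetics it represents a population in equilibrium, and in structure theory it is needed for the Peirce decomposition; see \cite{Guz,GF00}. Gonshor \cite{Gon60,Gon71} constructed an idempotent in any genetic algebra in which $\half$ is not an eigenvalue of the operators $M_x$, $x\in H$. The natural way to reach general principal train algebras is through Holgate's assertion \cite{Hol} that those generated by one element are genetic. That assertion is false \cite{PZ}.

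We answer both questions, in every finite dimension and every rank.

\begin{maintheorem}[Theorems \ref{th:spectrum} and \ref{th:idempotent}]
Let $A$ be a principal train algebra with train polynomial $X(X-1)Q(X)$.
\begin{itemize}
\item[(i)] The algebra $A$ is a train algebra in the sense of Lyubich. The common characteristic polynomial of the operators $M_x$, $x\in H$, is divisible by $Q$, and each of its roots other than $\half$ is a root of $Q$.
\item[(ii)] If $Q(\half)\ne0$, then every $w\in H$ can be written in exactly one way as
\[
w=e+v,\qquad e\in H,\quad e^2=e,\qquad v\in N,\quad Q(M_e)v=0,
\]
and $e$ is a polynomial function of $w$. In particular, $A$ has a nonzero idempotent over $\F$.
\end{itemize}
\end{maintheorem}

Both parts are sharp. Every characteristic polynomial allowed by (i) occurs, and for every monic $Q$ with $Q(\half)=0$ there is an example with no nonzero idempotent. For genetic algebras, the comparison of roots in (i) is classical; see \cite{Gon60,Hol} and \cite[Remark 2.3]{PZ}. Note that (ii) allows $\half$ to be an eigenvalue of $M_x$. Its multiplicity turns out to be the dimension of the variety of nonzero idempotents.

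The core of the matter is the case where all the parameters vanish, and no weight is needed. An algebra satisfying $x^m=0$ is called a \emph{right-nilalgebra}. Gerstenhaber \cite{Ger} proved that in characteristic zero the operators $L_x$ are nilpotent if \emph{all} sufficiently long products of copies of one element vanish, whatever their bracketing. When only the principal powers are assumed to vanish, the earlier results that we know concern $m\le4$, in arbitrary dimension and with restrictions on the characteristic \cite{CHL,GF4}, or algebras of small dimension \cite{EL}.

\begin{niltheorem}[Theorem \ref{th:nil}]
In a finite-dimensional commutative right-nilalgebra over a field of characteristic different from $2$, every multiplication operator is nilpotent.
\end{niltheorem}

Naurazbekova and Umirbaev \cite{NU} have constructed, in characteristic zero, a simple algebra of dimension $15$ with nilpotent multiplication operators in which some element has no vanishing iterated square. It is a right-nilalgebra to which Gerstenhaber's theorem does not apply. Taking it for $N$ in Example \ref{ex:intro} shows that the ideal $N$ of a principal train algebra can be simple. Thus one cannot prove the theorems above by descending a solvable series.

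Instead we use the symmetry of the equation $x+y=xy$. The relation \eqref{train} lets us solve it for $y$ with a denominator that depends only on $\omega(x)$, and the solution is an involution $x\mapsto y$. The locus where the matrix $1-L_x$ drops rank is a union of affine subspaces, and the involution preserves each of them. A polynomial involution of an affine space always has a fixed point, and here a fixed point is twice an idempotent. An unexpected eigenvalue would therefore produce an idempotent where there can be none.

\subsubsection*{Outline of this paper}

Section \ref{sec:prelim} restates the relation \eqref{train} in operator form, and describes a change of multiplication that moves the principal train roots.

Section \ref{sec:maps} records the two facts about polynomial maps that we need.

Section \ref{sec:technical} studies the involution, proves the main technical result, and deduces the Nilpotency Theorem.

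Section \ref{sec:classification} classifies the characteristic polynomials of principal train algebras.

Section \ref{sec:idempotents} constructs the idempotent part of an element and describes the set of all idempotents.

Section \ref{sec:further} lists some problems that remain open.

\section{Preliminaries on train algebras}\label{sec:prelim}

The material of this section is standard. For more background, see \cite{Lyu,PZ}.

\subsubsection*{The train relation in operator form}

For a baric algebra $A$, consider the ideal
\[
I(A)=\big\{\,R\in\F[X]\;\big|\;R(M_x)d(x)=0\text{ for all }x\in\overline H\,\big\}.
\]
Membership in $I(A)$ is a system of linear conditions, defined over $\F$, on the coefficients of $R$. Hence $I(\overline A)$ is generated by $I(A)$.

\begin{lemma}[{cf.\ \cite[Lemmas 3.4 and 3.7]{PZ}}]\label{lem:operator}
A baric algebra $A$ is a principal train algebra if and only if $I(A)\ne0$. In that case its train polynomial is $X(X-1)Q(X)$, where $Q$ is the monic generator of $I(A)$.
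\end{lemma}

\begin{proof}
The left side of \eqref{train} is homogeneous in $x$, and the elements of nonzero weight are Zariski dense in $\overline A$. So \eqref{train} holds on $\overline A$ if and only if it holds on $\overline H$. There it reads $p(L_x)x=0$, where $p(X)=X^{m-1}+a_1X^{m-2}+\cdots+a_{m-1}$. Applying $\omega$ gives $p(1)=0$. Finally, if $p=(X-1)R$ then $p(L_x)x=R(M_x)d(x)$. Thus the identities \eqref{train} correspond to the monic elements of $I(A)$.
\end{proof}

In particular, $A$ and $\overline A$ have the same train polynomial. Since \eqref{train} reduces to $x^m=0$ on $\overline N$, that ideal has no nonzero idempotent. The weight of an idempotent is $0$ or $1$, so all nonzero idempotents lie in $\overline H$.

\subsubsection*{Change of multiplication}

For $c\in\F\setminus\{0\}$, let $A_c$ be the vector space $A$ with the product
\[
x*y=c\,xy+\frac{1-c}{2}\big(\omega(x)y+\omega(y)x\big).
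\]
This is the \emph{gametization} of Mallol, Varro and Benavides \cite{MVB}. The map $\omega$ is a weight on $A_c$ as well. Put
\[
\phi_c(X)=\half+c\big(X-\half\big).
\]

\begin{lemma}\label{lem:change}
For $x\in H$, multiplication by $x$ in $A_c$ acts on $N$ as $\phi_c(M_x)$. If $A$ is a principal train algebra, then so is $A_c$, and its principal train roots are the images under $\phi_c$ of those of $A$.
\end{lemma}

\begin{proof}
For $x\in H$ and $v\in N$ we have $x*v=c\,xv+\frac{1-c}{2}v=\phi_c(M_x)v$ and $x*x-x=c\,d(x)$. Therefore $R\in I(A_c)$ if and only if $R\circ\phi_c\in I(A)$. Now apply Lemma \ref{lem:operator}.
\end{proof}

\section{Polynomial maps of affine spaces}\label{sec:maps}

The first fact is a special case of \cite[Theorem 1.2]{Ser}. We recall the short argument given there.

\begin{proposition}[\cite{Ser}]\label{prop:fixed}
Let $E$ be a nonempty finite-dimensional affine space over an algebraically closed field of characteristic different from $2$. Every polynomial map $\sigma\colon E\to E$ with $\sigma\circ\sigma=\mathrm{id}$ has a fixed point.
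\end{proposition}

\begin{proof}
Choose coordinates $z_1,\dots,z_k$ on $E$, and let $\sigma_i$ be the components of $\sigma$. If there is no fixed point, the Nullstellensatz gives polynomials $h_i$ with
\begin{equation}\label{eq:nullstellensatz}
\sum_i h_i\,(\sigma_i-z_i)=1.
\end{equation}
Let $\Lambda$ be the subring of the field generated by $\half$ and the coefficients of all the $h_i$ and $\sigma_i$. It is finitely generated, so its quotient by a maximal ideal is a finite field $\F_q$, and $q$ is odd. The polynomial identities $\sigma\circ\sigma=\mathrm{id}$ and \eqref{eq:nullstellensatz} survive in this quotient. We obtain an involution of the set $\F_q^k$ without fixed points, which is impossible because $q^k$ is odd.
\end{proof}

The second fact is Wang's theorem on quadratic maps; see also \cite{BCW}. It is not used in the proofs of the Nilpotency Theorem or of part (i) of the Main Theorem.

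\begin{proposition}[\cite{Wang}]\label{prop:wang}
Let $K$ be a field of characteristic different from $2$. If $F_1,\dots,F_k\in K[z_1,\dots,z_k]$ have degree at most $2$ and their Jacobian determinant is a nonzero constant, then $F=(F_1,\dots,F_k)$ has a polynomial inverse with coefficients in $K$.
\end{proposition}

\section{Main technical result}\label{sec:technical}

In \S\ref{sec:quasi} and \S\ref{sec:locus}, the field $\F$ is algebraically closed and $A$ is any algebra, not necessarily baric.

\subsection{Quasi-inversion}\label{sec:quasi}

\begin{definition}
Let $U\subseteq A$ be a Zariski open set containing $0$. A \emph{quasi-inversion} on $U$ is a regular map $j\colon U\to A$ such that
\begin{equation}\label{eq:quasi}
x+j(x)=x\,j(x)\qquad\text{for all }x\in U.
\end{equation}
\end{definition}

Equation \eqref{eq:quasi} says that $(1-L_x)j(x)=-x$. So a quasi-inversion always exists on the set where $\det(1-L_x)\ne0$. We are interested in what happens if it extends to points where this determinant vanishes.

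\begin{lemma}\label{lem:quasi}
Let $j$ be a quasi-inversion on $U$, and let $x\in U$.
\begin{itemize}
\item[(i)] If $j(x)\in U$, then $j(j(x))=x$.
\item[(ii)] We have $\im(1-L_{j(x)})\subseteq\im(1-L_x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Equation \eqref{eq:quasi} gives $j(0)=0$, so the open set $U'=j^{-1}(U)$ contains $0$. Let $x\in U'$ and $y=j(x)$. Since $A$ is commutative, both $z=x$ and $z=j(y)$ solve the equation $(1-L_y)z=-y$. Hence $j(j(x))=x$ on the open subset of $U'$ where $\det(1-L_{j(x)})\ne0$. This subset contains $0$ and $U'$ is irreducible, so the equality holds on all of $U'$.

(ii) Let $J\colon A\to A$ be the differential of $j$ at $x$. Differentiating \eqref{eq:quasi} in the direction $v\in A$ gives
\[
v+Jv=v\,j(x)+x\,(Jv).
\]
By commutativity, this is the operator identity $1-L_{j(x)}=-(1-L_x)J$.
\end{proof}

\subsection{The locus where the rank drops}\label{sec:locus}

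For a nonzero linear form $\pi$ on $A$, put
\[
E_\pi=\big\{\,x\in A\;\big|\;\pi\circ(1-L_x)=0\,\big\}.
\]
The entries of the matrix $1-L_x$ have degree at most $1$ in $x$, so $E_\pi$ is an affine subspace of $A$, possibly empty. It does not contain $0$. A scalar $\lambda\ne0$ is an eigenvalue of $L_x$ if and only if $x/\lambda\in E_\pi$ for some $\pi\ne0$. By Lemma \ref{lem:quasi}(ii), every quasi-inversion $j$ on $U$ satisfies
\begin{equation}\label{eq:stable}
j(E_\pi\cap U)\subseteq E_\pi.
\end{equation}

\begin{theorem}\label{th:technical}
Let $j$ be a quasi-inversion on $U$. Let $V\subseteq U$ be a linear subspace of $A$ which contains no nonzero idempotent and satisfies $j(V)\subseteq V$. Then $E_\pi\cap V=\emptyset$ for every $\pi\ne0$. Consequently, $L_x$ is nilpotent on $A$ for every $x\in V$.
\end{theorem}

\begin{proof}
Suppose that $E=E_\pi\cap V$ is nonempty. Then $E$ is an affine space contained in $U$, and $j(E)\subseteq E$ by \eqref{eq:stable}. The restriction of $j$ to $E$ is regular, hence polynomial, and it is an involution by Lemma \ref{lem:quasi}(i). By Proposition \ref{prop:fixed}, it fixes a point $y\in E$. Equation \eqref{eq:quasi} gives $y^2=2y$, so $y/2$ is an idempotent in $V$. Hence $y=0$, which contradicts $0\notin E_\pi$.

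It follows that for $x\in V$ the operator $L_x$ has no nonzero eigenvalue.
\end{proof}

\subsection{Nilpotency theorem}

We return to an arbitrary field $\F$ of characteristic different from $2$.

\begin{theorem}\label{th:nil}
If an algebra $A$ satisfies the identity $x^m=0$, then it satisfies the identity $L_x^{\dim A}=0$.
\end{theorem}

\begin{proof}
We may assume that $\F$ is algebraically closed. The polynomial map
\[
j(x)=-(x+x^2+\cdots+x^{m-1})
\]
satisfies $x\,j(x)=-(x^2+\cdots+x^m)=x+j(x)$, so it is a quasi-inversion on all of $A$. An idempotent $e$ satisfies $e=e^m=0$. Apply Theorem \ref{th:technical} with $V=U=A$.
\end{proof}

The converse is clear, since $x^{k+1}=L_x^kx$. So in finite dimension the commutative right-nilalgebras are precisely the \emph{Engel algebras} of \cite{Umi,NU}. Under the correspondence between algebras and polynomial maps used in those papers, the theorem takes the following form.

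\begin{corollary}\label{cor:maps}
Let $h$ be a homogeneous quadratic polynomial map of $\F^k$ to itself, with Jacobian matrix $Jh$. If $(Jh(x))^sx=0$ identically for some $s$, then $Jh$ is nilpotent, and $x-h(x)$ is a polynomial automorphism.
\end{corollary}

\begin{proof}
Define a commutative product on $\F^k$ by $x^2=h(x)$. Then $Jh(x)=2L_x$, so the hypothesis says that $x^{s+1}=0$. Apply Theorem \ref{th:nil} and then Proposition \ref{prop:wang}.
\end{proof}

\begin{remark}
The two-dimensional nonabelian Lie algebra satisfies $x^2=0$ and has a multiplication operator that is not nilpotent. So commutativity cannot be dropped in Theorem \ref{th:nil}. In characteristic $2$ this algebra is commutative, so the hypothesis on the characteristic cannot be dropped either.
\end{remark}

\section{Classification theorem}\label{sec:classification}

We first construct a quasi-inversion from the train relation.

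\begin{lemma}\label{lem:trainquasi}
Let $\F$ be algebraically closed, and let $A$ be a principal train algebra with train polynomial $X(X-1)Q(X)$. Put $p(X)=(X-1)Q(X)$. Then the set
\[
U=N\cup\big\{\,x\in A\;\big|\;\omega(x)\ne0,\ p\big(1/\omega(x)\big)\ne0\,\big\}
\]
is open and carries a quasi-inversion $j$. Moreover, $j(N)\subseteq N$.
\end{lemma}

\begin{proof}
With the coefficients of \eqref{train} and $a_0=1$, put
\[
p_s(X)=\sum_{i=0}^{m-1}a_is^iX^{m-1-i},\qquad D(s)=p_s(1),\qquad q_s(X)=\frac{p_s(1)-p_s(X)}{1-X}\in\F[s,X].
\]
We have $D(0)=1$, and $D(s)=s^{m-1}p(1/s)$ for $s\ne0$. So $U$ is the open set where $D(\omega(x))\ne0$.

For $s=\omega(x)$, relation \eqref{train} says that $p_s(L_x)x=0$. Hence $(1-L_x)q_s(L_x)x=D(s)x$, and
\[
j(x)=-\frac{q_{\omega(x)}(L_x)\,x}{D(\omega(x))}
\]
is a quasi-inversion on $U$. Applying $\omega$ to \eqref{eq:quasi}, we get
\begin{equation}\label{eq:weights}
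\omega(x)+\omega(j(x))=\omega(x)\,\omega(j(x)).
\end{equation}
In particular, $\omega(x)=0$ implies $\omega(j(x))=0$.
\end{proof}

\begin{proposition}\label{prop:eigenvalues}
In the setting of Lemma \ref{lem:trainquasi}, let $x\in H$. Then every eigenvalue of $M_x$ is either $\half$ or a root of $Q$.
\end{proposition}

\begin{proof}
Theorem \ref{th:technical} applies with $V=N$, so no $E_\pi$ meets $N$. A nonconstant affine function on an affine space takes the value $0$. Therefore $\omega$ is constant on each $E_\pi$.

Let $\lambda$ be an eigenvalue of $M_x$ with $Q(\lambda)\ne0$. We must show that $\lambda=\half$.

\smallskip
\noindent\emph{Case 1}: $\lambda\notin\{0,1\}$. Since $\lambda$ is an eigenvalue of $L_x$, the element $y=x/\lambda$ lies in some $E_\pi$. Its weight is $s=1/\lambda$, and $p(\lambda)\ne0$, so $y\in U$. By \eqref{eq:stable} we have $j(y)\in E_\pi$, so $j(y)$ also has weight $s$. Now \eqref{eq:weights} gives $2s=s^2$. Hence $s=2$ and $\lambda=\half$.

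\smallskip
\noindent\emph{Case 2}: $\lambda\in\{0,1\}$. Since $\lambda\ne\half$ and $\F$ is infinite, there is $c\ne0$ with $\phi_c(\lambda)\notin\{0,1\}$. By Lemma \ref{lem:change}, in the principal train algebra $A_c$ the scalar $\phi_c(\lambda)$ is an eigenvalue of multiplication by $x$ on $N$, and it is not a principal train root. Case 1, applied to $A_c$, gives $\phi_c(\lambda)=\half$. This means $\lambda=\half$, so this case does not occur.
\end{proof}

We can now prove the first part of the Main Theorem, together with its converse.

\begin{theorem}\label{th:spectrum}
Let $\F$ be any field of characteristic different from $2$.
\begin{itemize}
\item[(i)] Let $A$ be a principal train algebra. Then $\chi(X)=\det(X-M_x)$ does not depend on $x\in\overline H$. If $\mu_1,\dots,\mu_n$ are its roots, then
\[
\det(X-L_x)=\big(X-\omega(x)\big)\prod_{i=1}^n\big(X-\mu_i\,\omega(x)\big)\qquad\text{for all }x\in\overline A.
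\]
Thus $A$ is a train algebra in the sense of Lyubich.
\item[(ii)] A pair $(Q,\chi)$ of monic polynomials in $\F[X]$ arises in this way from an algebra with train polynomial $X(X-1)Q(X)$ if and only if $Q$ divides $\chi$ and every root of $\chi$ other than $\half$ is a root of $Q$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prop:eigenvalues}, applied to $\overline A$, the polynomial $\det(X-M_x)$ takes only finitely many values as $x$ runs over $\overline H$. Its coefficients are polynomial functions on the irreducible variety $\overline H$, so they are constant. They lie in $\F$, because $H$ is nonempty.

The operator $L_x$ acts on $\overline A/\overline N$ as the scalar $\omega(x)$. This gives the displayed formula on $\overline H$. It extends to elements of nonzero weight by scaling, and then to all of $\overline A$ by density.

(ii) By (i) and the Cayley--Hamilton theorem, $\chi(M_x)=0$ for all $x\in\overline H$. Hence $\chi\in I(A)$, and $Q$ divides $\chi$ by Lemma \ref{lem:operator}. The condition on the roots is Proposition \ref{prop:eigenvalues}.

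Conversely, suppose that both conditions hold, and write $\chi=QR_1\cdots R_k$ with each $R_i$ monic and irreducible. Each $R_i$ either divides $Q$ or equals $X-\half$. So the $\F[X]$-module
\[
N=\F[X]/(Q)\oplus\F[X]/(R_1)\oplus\cdots\oplus\F[X]/(R_k)
\]
is annihilated by $(2X-1)Q$. Let $u$ be the class of $1$ in the first summand. Define a baric algebra $A=\F f\oplus N$, with $\omega(f)=1$ and $\omega(N)=0$, by
\begin{equation}\label{eq:example}
f^2=f+u,\qquad fv=Xv,\qquad vv'=0\qquad(v,v'\in N).
\end{equation}
For $x=f+v$, the operator $M_x$ is multiplication by $X$, whose characteristic polynomial is $\chi$. Also $d(x)=u+(2X-1)v$, so $Q\in I(A)$. Taking $v=0$ shows that every element of $I(A)$ annihilates $u$, and is therefore divisible by $Q$.
\end{proof}

\section{Idempotents}\label{sec:idempotents}

In this section, $A$ is a principal train algebra with train polynomial $X(X-1)Q(X)$, and we assume that
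\[
Q(\half)\ne0.
\]
We first find one idempotent over $\Fbar$. We then use it to construct a polynomial map, defined over $\F$, which produces all the nonzero idempotents.

\subsection{Existence over the algebraic closure}

\begin{lemma}\label{lem:exists}
The affine space $\overline H$ contains an idempotent.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:trainquasi} to $\overline A$. Since $p(\half)=-\half Q(\half)\ne0$, the affine space $2\overline H$ of elements of weight $2$ lies in $U$. By \eqref{eq:weights}, the map $j$ sends it to itself. By Lemma \ref{lem:quasi}(i) and Proposition \ref{prop:fixed}, there is $y\in2\overline H$ with $j(y)=y$. Then $y^2=2y$, and $y/2$ is the required idempotent.
\end{proof}

\subsection{A one-parameter family of automorphisms}

Let $t$ be an indeterminate. In affine coordinates on $H$, the formula
\[
F(x)=x+t^{-1}d(x)
\]
defines a polynomial map of $H$ to itself, of degree at most $2$, with coefficients in $\F(t)$. Its differential at $x$ is $1+t^{-1}(2M_x-1)$. By Theorem \ref{th:spectrum}(i), its Jacobian determinant is
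\[
\prod_{i=1}^n\Big(1+\frac{2\mu_i-1}{t}\Big),
\]
a nonzero element of $\F(t)$. By Proposition \ref{prop:wang}, the map $F$ has a polynomial inverse $G$ with coefficients in $\F(t)$.

The equation $F(G(w))=w$ is the first of the two polynomial identities
\begin{equation}\label{eq:G}
d(G(w))=t\,\big(w-G(w)\big),\qquad\qquad Q(M_{G(w)})\big(w-G(w)\big)=0.
\end{equation}
To get the second, substitute $x=G(w)$ into $Q(M_x)d(x)=0$, use the first, and divide by $t$.

\begin{lemma}\label{lem:regular}
The coefficients of $G$ have no pole at $t=0$.
\end{lemma}

\begin{proof}
Let $\mathcal O\subset\Fbar(t)$ be the ring of rational functions with no pole at $t=0$. By Lemma \ref{lem:exists} there is an idempotent $e\in\overline H$. Since $F(e)=e$, we have $G(e)=e$. So for $v\in\overline N$ we may write
\[
G(e+v)=e+g,\qquad g=g_1+g_2+\cdots,
\]
where $g_k$ is a homogeneous polynomial map of degree $k$ in $v$, with coefficients in $\Fbar(t)$. The point $e$ does not depend on $t$, so it suffices to show that every $g_k$ has coefficients in $\mathcal O$.

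Since $d(e+g)=(2M_e-1)g+g^2$, the identities \eqref{eq:G} become
\begin{align*}
(2M_e-1+t)\,g&=tv-g^2,\\
Q(M_e)\,g&=Q(M_e)v+\big(Q(M_{e+g})-Q(M_e)\big)(v-g).
\end{align*}
The operator $Q(M_{e+g})-Q(M_e)$ is a polynomial in the coordinates of $g$, with coefficients over $\Fbar$ and no constant term. Hence, on both right sides, the component of degree $k$ in $v$ involves only $t$, $v$ and $g_1,\dots,g_{k-1}$. By induction on $k$, both $(2M_e-1+t)g_k$ and $Q(M_e)g_k$ have coefficients in $\mathcal O$.

Division with remainder gives $Q(X)=Q\big(\frac{1-t}{2}\big)+S(X)(2X-1+t)$ with $S\in\mathcal O[X]$. Therefore
\[
Q\big(\tfrac{1-t}{2}\big)\,g_k=Q(M_e)g_k-S(M_e)(2M_e-1+t)g_k
\]
has coefficients in $\mathcal O$. The factor $Q\big(\frac{1-t}{2}\big)$ is a unit of $\mathcal O$, because $Q(\half)\ne0$. This completes the induction.
\end{proof}

\subsection{The idempotent part of an element}

By Lemma \ref{lem:regular} we may put $t=0$ in $G$. We obtain a polynomial map
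\[
\rho=G|_{t=0}\colon H\to H
\]
with coefficients in $\F$.

\begin{theorem}\label{th:idempotent}
For every $w\in H$, the element $\rho(w)$ is the unique idempotent $e\in H$ such that $Q(M_e)(w-e)=0$. The same holds with $\overline H$ in place of $H$.
\end{theorem}

\begin{proof}
Putting $t=0$ in \eqref{eq:G} gives $d(\rho(w))=0$ and $Q(M_{\rho(w)})(w-\rho(w))=0$. So $\rho(w)$ has the stated properties.

Conversely, let $w=e+v$, where $e$ is an idempotent of weight one and $Q(M_e)v=0$. The polynomials $Q$ and $2X-1$ are coprime, so $2M_e-1$ is invertible on $\ker Q(M_e)$. Choose $u$ in this kernel with $(2M_e-1)u=v$. Then $d(e+tu)=tv+t^2u^2$, and hence $F(e+tu)=w+t(u+u^2)$. Applying $G$, we get
\[
G\big(w+t(u+u^2)\big)=e+tu.
\]
At $t=0$ this reads $\rho(w)=e$.
\end{proof}

\begin{corollary}\label{cor:variety}
Let $r$ be the multiplicity of $\half$ as a root of $\chi$. The nonzero idempotents of $\overline A$ form a smooth irreducible variety $Z$ of dimension $r$. If $\F$ is infinite, those lying in $A$ are Zariski dense in $Z$. If $\F=\F_q$, then $A$ has exactly $q^r$ nonzero idempotents.
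\end{corollary}

\begin{proof}
Let $e\in Z$. Differentiating $Q(M_x)d(x)=0$ at $e$ gives $Q(M_e)(2M_e-1)=0$. This yields the usual Peirce decomposition (cf.\ \cite{Guz}):
\[
\overline N=\ker(2M_e-1)\oplus\ker Q(M_e).
\]
On the second summand $\half$ is not an eigenvalue, so by Theorem \ref{th:spectrum}(i) the summands have dimensions $r$ and $n-r$.

By Theorem \ref{th:idempotent}, the closed set $Z$ is the image of $\rho\colon\overline H\to\overline H$, and the fibre over $e$ is the affine space $e+\ker Q(M_e)$, of dimension $n-r$. Hence $Z$ is irreducible of dimension $r$. Its tangent space at $e$ lies in $\ker(2M_e-1)$, which has dimension $r$, so $Z$ is smooth.

If $\F$ is infinite, then $H$ is dense in $\overline H$, and so $\rho(H)$ is dense in $Z$. If $\F=\F_q$, the fibres of $\rho$ partition the $q^n$ points of $H$ into sets of size $q^{n-r}$, one for each nonzero idempotent of $A$.
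\end{proof}

We finish by identifying the values of the parameters for which an idempotent must exist.

\begin{corollary}\label{cor:criterion}
Let $R\in\F[X]$ be monic. The following are equivalent:
\begin{itemize}
\item every principal train algebra over $\F$ with train polynomial $X(X-1)R(X)$ has a nonzero idempotent;
\item $R(\half)\ne0$.
\end{itemize}
\end{corollary}

\begin{proof}
If $R(\half)\ne0$, apply Theorem \ref{th:idempotent}. If $R(\half)=0$, take the algebra \eqref{eq:example} with $Q=\chi=R$. An idempotent $f+v$ would satisfy $1+(2X-1)v=0$ in $\F[X]/(R)$. Evaluating at $X=\half$ gives a contradiction.
\end{proof}

\section{Further directions}\label{sec:further}

\subsection{Bounds independent of the dimension}

Our arguments use finite dimension in an essential way, in particular through Proposition \ref{prop:fixed}. The results of \cite{Ger,GF4} need no such assumption, and Theorem \ref{th:nil} does not recover them in infinite dimension.

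\begin{problem}
In characteristic zero, is there for every $m$ an integer $k$ such that the identity $x^m=0$ implies $L_x^k=0$ in commutative algebras of arbitrary dimension?
\end{problem}

\subsection{Maps of higher degree}

The sets $E_\pi$ are affine spaces because the product is binary. For an operation with more arguments they are cut out by nonlinear equations, and the equation corresponding to \eqref{eq:quasi} is no longer symmetric.

\begin{problem}
Let $h$ be a homogeneous polynomial map of degree at least $3$ in characteristic zero. If $(Jh(x))^sx=0$ identically for some $s$, must $Jh$ be nilpotent?
\end{problem}

\subsection{The variety of idempotents}

Theorem \ref{th:idempotent} exhibits the variety $Z$ of Corollary \ref{cor:variety} as a retract of an affine space, and the fibres of the retraction are affine subspaces.

\begin{problem}
Is $Z$ always isomorphic to an affine space?
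\end{problem}

\end{document}
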